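# The multi-species SKT system: a wider existence theorem, and a counterexample for general coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Daus and Jüngel proved the global existence of weak solutions to the $n$-species Shigesada–Kawasaki–Teramoto system under detailed balance or weak cross-diffusion. They conjectured that positivity of the coefficients suffices. We extend their theorem to a class that contains, for every $n$, all matrices with $\max a_{ij}<9\min a_{ij}$. Our main result disproves the conjecture: there are strictly positive coefficients and a bounded, uniformly positive initial datum for which no weak solution exists on any time interval.

## 1. Introduction

On a bounded Lipschitz domain $\Omega\subset\mathbb R^d$, with no-flux boundary conditions, consider

$$\partial_tu_i=\Delta\Phi_i(u)+f_i(u),\qquad \Phi_i(u)=u_ip_i(u),\qquad p_i(u)=a_{i0}+\sum_{j=1}^na_{ij}u_j .\tag{1}$$

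Here $f_i(u)=u_i(b_{i0}-\sum_jb_{ij}u_j)$, and all coefficients are nonnegative. Write $A=D\Phi$ and $Q_T=\Omega\times(0,T)$.

### Known results

For $n=2$, global weak solutions exist for all positive coefficients [2]. For more species, the main results are the following.

* Chen, Daus and Jüngel [1, Theorem 1] obtain solutions in $L^2(0,T;H^1)$ under either of two hypotheses. One is detailed balance, $\pi_ia_{ij}=\pi_ja_{ji}$ with $\pi_i,a_{ii}>0$. The other is weak cross-diffusion, $\sum_j(\sqrt{a_{ij}}-\sqrt{a_{ji}})^2<4a_{ii}$.
* Chen, Jüngel and Wang [3] obtain solutions with $\sqrt{u_i}\in L^2(0,T;H^1)$, for $d\le3$, if $\sum_{j\ne i}\pi_ja_{ji}<8\pi_ia_{ii}$ for some $\pi_i>0$.
* Du and Huang [4] determine exactly when the Boltzmann entropy is dissipated for $n=3$, and prove existence under their strict triangle condition.

A further condition is studied in [5]. Cross-diffusion systems of other types that have no entropy are constructed in [6].

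The authors of [1] conjecture "that global existence of weak solutions holds for any (positive) coefficients $a_{ij}$".

### New results

**Theorem A.** Suppose there are $\pi_i>0$ such that $m_{ij}=\pi_ia_{ij}$ satisfies

$$q(\xi):=\sum_{i,j=1}^n\big(m_{ij}\xi_i\xi_j+\sqrt{m_{ij}m_{ji}}\,|\xi_i\xi_j|\big)>0\quad\text{for all }\xi\ne0.\tag{2}$$

Then the conclusion of [1, Theorem 1] holds. That is, for every $T>0$ and every $u^0\ge0$ with $u_i^0\log u_i^0\in L^1(\Omega)$, system (1) has a nonnegative weak solution with

$$u_i\in L^2(0,T;H^1)\cap L^\infty(0,T;L^1)\cap L^{2+2/d}(Q_T),\qquad \partial_tu_i\in L^{\frac{2d+2}{2d+1}}\big(0,T;(W^{1,2d+2})'\big).$$

Condition (2) follows from each of the hypotheses of [1] and [4] listed above. For every $n$, it also follows from

$$\max_{i,j\ge1}(\sqrt{a_{ij}}-\sqrt{a_{ji}})^2<4\min_{i,j\ge1}a_{ij},\tag{3}$$

and hence from $\max a_{ij}<9\min a_{ij}$.

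For the next theorem let $\Omega=(0,1)$ and $f=0$. A *very weak solution* is a nonnegative $u\in L^2(Q_T)^n$ such that

$$\iint_{Q_T}\big(u_i\varphi_t+\Phi_i(u)\varphi_{xx}\big)+\int_0^1u_i^0\varphi(\cdot,0)=0$$

for all smooth $\varphi$ with $\varphi(\cdot,T)=0$ and $\varphi_x=0$ at $x=0,1$.

**Theorem B.** There exist $n$, coefficients $a_{i0}>0$ and $a_{ij}>0$, and a datum with $0<c\le u_i^0\le C$, such that for no $T>0$ is there a very weak solution satisfying

$$\sqrt{1+u_i}\in L^2(0,T;H^1(0,1))\quad\text{for all }i .$$

This class contains the solution classes of [1], [3] and [4], so the conjecture is false.

Let $K^*$ be the supremum of those $K$ for which the conclusion of Theorem A holds for all $n$ and all positive matrices with $\max a_{ij}\le K\min a_{ij}$. The two theorems give

$$9\le K^*<\infty .$$

Theorem B rests on a solution that never relaxes. Put $\Gamma=\mathbb Z(0,1)+\mathbb Z(1,\sqrt2)$ and $\mathbb T=\mathbb R^2/\Gamma$, with points $z=(x,t)$. Functions on $\mathbb T$ are $1$-periodic in $t$ and quasi-periodic in $x$.

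**Theorem C.** There exist $n$, positive coefficients $a_{i0},a_{ij}$, and a nonconstant $V\in C^2(\mathbb T;(0,\infty)^n)$ with $\partial_tV=\partial_x^2\Phi(V)$. Moreover, at every $z$ the matrix $G_{ij}(z)=V_i(z)a_{ij}/a_{i0}$ has spectral radius at most $3/4$.

For these coefficients no $h\in C^2((0,\infty)^n)$ makes $h''A$ positive definite, since

$$0=\int_{\mathbb T}\partial_th(V)=-\int_{\mathbb T}V_x\cdot h''(V)A(V)V_x .$$

**Scope.** The number of species in Theorems B and C is very large and not explicit. Theorem B does not exclude solutions without the stated gradient regularity. We do not address the companion conjecture in [1] that the entropy stays bounded. Theorem A covers cases outside [3], but we do not claim that it contains the conditions of [3] or [5].

**Borrowed ideas.** Lemma 1(a) is a periodic form of the duality estimate of Pierre and Schmitt [8]. Lemma 6 is a compensated compactness statement in the sense of Murat and Tartar [9]. Section 7 localizes the $H^{-1}$ stability argument of Bansaye, Moussa and Muñoz-Hernández [7], who assume a global smallness condition.

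## 2. Proof of Theorem A

Let $H(u)=\operatorname{diag}(\pi_i/u_i)$. Section 3 of [1] proves the conclusion of Theorem A from the single hypothesis that, for some $\kappa>0$,

$$\xi^\top H(u)A(u)\xi\ge\kappa|\xi|^2\qquad\text{for all }u\in(0,\infty)^n,\ \xi\in\mathbb R^n .$$

The same implication is used in [4, Section 3]. We have

$$\xi^\top HA\xi=\sum_i\frac{\pi_ia_{i0}}{u_i}\xi_i^2+\sum_{i,j}m_{ij}\frac{u_j}{u_i}\xi_i^2+\sum_{i,j}m_{ij}\xi_i\xi_j\ge q(\xi),$$

by the arithmetic–geometric mean inequality applied to the terms $(i,j)$ and $(j,i)$ of the middle sum. By homogeneity, (2) gives $q(\xi)\ge\kappa|\xi|^2$. This proves existence.

Next, $q(\xi)\ge2\xi^\top S\xi$, where $S_{ii}=m_{ii}$ and $S_{ij}=\frac14(\sqrt{m_{ij}}-\sqrt{m_{ji}})^2$ for $i\neq j$. Under detailed balance, $S$ is a positive diagonal matrix. Under weak cross-diffusion with $\pi_i=1$, it is strictly diagonally dominant. Under the strict triangle condition, it is positive definite for a suitable $\pi$ [4, Lemmas 7 and 8]. So (2) holds in each case.

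Finally, assume (3) and take $\pi_i=1$. Let $\omega$ be the left side of (3) and $\underline a=\min a_{ij}$. Let $X$ and $Y$ be the sums of the positive and of the negative parts of the $\xi_i$. Separating pairs of equal and of opposite sign gives

$$q(\xi)\ge2\underline a(X^2+Y^2)-\omega XY\ge(2\underline a-\omega/2)(X^2+Y^2)>0.\qquad\blacksquare$$

**Example.** Let $n\ge5$ be odd. Put $a_{ij}=4$ if $j-i\in\{1,\dots,\frac{n-1}2\}$ modulo $n$, and $a_{ij}=1$ otherwise. Then (3) holds, while both conditions of [1] fail. The condition of [3] also fails, as one sees by summing it over $i$.

## 3. The linear equation on $\mathbb T$

Sections 3–6 prove Theorem C. We regard each species as the solution of a linear equation whose coefficient is a positive combination of translates of other species. We build a chain of species that turns a concentrated density into a more concentrated one. At every point of $\mathbb T$, the chain passes through species that are almost absent there. A fixed-point argument then closes the chain into a loop.

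The torus $\mathbb T$ has area $1$. We write $|z|$ for the distance to $0$, $B_r(z)$ for open balls, and $B_r=B_r(0)$. Horizontal lines are dense in $\mathbb T$. Equivalently, every nonzero frequency $(\xi,\tau)$ has $\xi\ne0$.

**Lemma 1.** Let $\mu\in C(\mathbb T)$ be positive.

(a) For $g\in L^2$, the equation $\partial_tv=\partial_x^2(\mu v+g)$ has a unique mean-zero solution $v\in L^2$, and $\|v\|_2\le\|g\|_2/\min\mu$. Consequently $\partial_tu=\partial_x^2(\mu u)$ has a unique solution $u=U[\mu]\in L^2$ with $\int u=1$, and

$$\|U[\mu]-U[\mu']\|_2\le\|\mu-\mu'\|_\infty\|U[\mu']\|_2/\min\mu .$$

(b) For $j\ge3$, the norm $\|U[\mu]\|_{H^j}$ is bounded in terms of $\|\mu\|_{H^j}/\min\mu$.

(c) If $\mu$ is smooth, then $U[\mu]$ is smooth and positive, and it depends continuously on $\mu$ in $C^\infty$.

(d) Let $m$ range over a compact set of positive functions in $C^\infty$. For all large constants $\Lambda$, the function $\widetilde m=(\int m^{-1})\,U[\Lambda m]$ satisfies $\frac12\le m\widetilde m\le2$.

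*Proof.* (a) Let $\mu_0=\max\mu$. The equation reads $v=\mathcal T((\mu-\mu_0)v+g)$, where $\mathcal T$ is the Fourier multiplier $-\xi^2/(i\tau+\mu_0\xi^2)$, set to zero on constants. Since $\|\mathcal T\|\le1/\mu_0$, the contraction principle gives the solution and the bound. To obtain $U[\mu]$, put $u=1+v$ and $g=\mu$. The last estimate follows by subtracting the two equations.

(b) Use difference quotients and induction on $|\beta|\le j$. The derivative $\partial^\beta u$ solves the equation in (a), with $g$ a combination of the products $\partial^\gamma\mu\,\partial^{\beta-\gamma}u$, $0<\gamma\le\beta$. These are bounded in $L^2$ because $H^1\subset L^4$ and $H^2\subset L^\infty$.

(c) Smoothness and continuity follow from (a), (b) and interpolation. By Kato's inequality, $\partial_x^2(\mu|u|)-\partial_t|u|$ is a nonnegative distribution. It has integral zero, so it vanishes. By uniqueness, $|u|$ is a multiple of $u$, so $u\ge0$. The strong maximum principle gives $u>0$.

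(d) By (b), $U[\Lambda m]$ is bounded in $H^3$ independently of $\Lambda$. If $\Lambda\to\infty$ and $m\to m_*$, every uniform limit point $u$ satisfies $\partial_x^2(m_*u)=0$. Hence $m_*u$ is constant, and the constant equals $1/\int m_*^{-1}$. ∎

## 4. Coefficients that create holes

We use a parameter $\delta\to0$ and put $L=\delta^{3/4}$. Constants $c,C>0$ are independent of $\delta$. A quantity is

* *negligible* if it is $O(e^{-c/\delta})$;
* *moderate* if it is $O(\exp(C\delta^{-1/3}))$;
* $O(\delta^\infty)$ if it is $O(\delta^k)$ for every $k$.

A negligible quantity times a moderate one is negligible.

For compact $R\subset\mathbb T$, an *$R$-coefficient* is a smooth function $\mu$ with

$$\delta^4\le\mu\le\delta^{-4},\qquad \mu\ge\delta^{-1}\ \text{ on }R,\qquad \mu\le2\delta^4\ \text{ where }\operatorname{dist}(\cdot,R)>6\delta .$$

**Lemma 2.** Let $Y\subset\mathbb T\setminus\{0\}$ be finite, and let $\ell$ be one of the local coordinates $t$ and $-x$. There are a compact set $R$ with $0\notin\partial R$, an open set $O\supset Y$, and $r>0$, all independent of $\delta$, with the following properties. Uniformly over all $R$-coefficients $\mu$, the integral of $u=U[\mu]$ is

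1. negligible over $O$ and over $B_r\cap\{\ell\le-L\}$;
2. $O(\delta^\infty)$ over $B_r\cap\{\ell\ge L\}$;
3. at least $\delta^C$ over $B_{2L}$.

*Proof.* Lift $u$ to $\mathbb R^2$. For an interval $J$, put $\mathcal M(J,t)=\int_Ju(x,t)\,dx$, and let $J^s$ be $J$ shortened by $s$ at each end.

For a fixed cutoff $\chi(x)$, the function $\int\chi u\,dx$ has mean $O(1)$ and total variation $O(\delta^{-4})$ over a time period. So $\mathcal M(J,t)\le C\delta^{-4}$ for all unit intervals $J$. Also, $x\mapsto\int_0^1\mu u\,dt$ is affine and periodic. Therefore

$$\int_0^1(\mu u)(x,t)\,dt=\int_{\mathbb T}\mu u\ge\delta^4\quad\text{for every }x.\tag{4}$$

*Step 1: the basic shape.* Fix a small $\lambda>0$. Let $R_0$ be the union of the box $[-\lambda,\lambda]\times[-\lambda,0]$ and the trapezoids

$$T_1=\{0\le t\le\lambda,\ |x|\le4\lambda-t\},\qquad T_2=\{3\lambda\le t\le4\lambda,\ |x-5\lambda|\le6\lambda-t\}.$$

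Their bases are $I_1=[-4\lambda,4\lambda]$ at time $t_1=0$ and $I_2=[2\lambda,8\lambda]$ at time $t_2=3\lambda$. Put $t_3=1$. In Steps 2–4 we assume only that the lift of $R$ agrees with $R_0+\mathbb Z(0,1)$ in the strip $-6\lambda\le x\le10\lambda$.

*Step 2: a trapezoid empties its base.* We claim that, for $k=1,2$ and $0<s\le\lambda$,

$$\mathcal M(I_k^s,t)\le\delta^{-C}e^{-cs/\delta}\qquad\text{for }t_k+s\le t\le t_{k+1}-7\delta.\tag{5}$$

Write $I_k=[x_k-h_k,x_k+h_k]$. For $t_k\le t\le t_{k+1}-7\delta$, set

$$H(t)=h_k+9\delta-\min(t-t_k,s),\qquad \phi=\Psi\Big(\frac{H^2-(x-x_k)^2}{\delta}\Big),$$

where $\Psi(y)=e^y$ for $y\le0$ and $\Psi(y)=1+y$ for $y\ge0$. Then $\frac d{dt}\int u\phi\,dx=\int u(\phi_t+\mu\phi_{xx})\,dx$.

The region $\operatorname{dist}(x,I_k)>\lambda/2$ contributes negligibly, by the Gaussian decay of $\phi$. Elsewhere, for $t<t_k+s$, there are three cases.

* If $|x-x_k|\ge H$, the point is more than $6\delta$ from $R$. Thus $\mu\phi_{xx}\le C\delta^2\phi$, while $\phi_t=-2H\phi/\delta$.
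* If $H-9\delta<|x-x_k|<H$, then $\phi\le C$, $\phi_{xx}<0$ and $\phi_t=-2H/\delta$.
* If $|x-x_k|\le H-9\delta$, the point lies in $T_k$. Thus $\mu\phi_{xx}\le-2\delta^{-2}$, while $\phi\le C/\delta$ and $\phi_t\le0$.

In each case $\phi_t+\mu\phi_{xx}\le-c\phi/\delta$.

For $t>t_k+s$ we have $\phi_t=0$. We also have $\mu\phi_{xx}\le\phi$, by the first case and by concavity on $|x-x_k|<H$. Since $\phi\ge1$ on $I_k^s$, Gronwall's inequality gives (5).

*Step 3: empty intervals stay empty.* Suppose $\mu\le2\delta^4$ on $(J\setminus J^\delta)\times[t',t]$, where $t-t'\le1$. Then

$$\mathcal M(J^\delta,t)\le C\mathcal M(J,t')+\text{negligible}.$$

To see this, test with $\phi=\operatorname{sech}(\delta^{-2}\operatorname{dist}(x,J^\delta))$, cut off where the distance lies between $\delta/2$ and $\delta$. This function satisfies $\mu\phi''\le2\phi$ up to a negligible error.

Apply this estimate from $t'=2\lambda$ and from $t'=-2\lambda$, and use (5) with $s=\lambda/2$. We obtain

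$$\mathcal M([-\tfrac32\lambda,\tfrac32\lambda],t)\ \text{ is negligible for }\lambda\le t\le1-7\delta,\tag{6}$$

$$\mathcal M([4\lambda+8\delta,7\lambda],t)\ \text{ is negligible for }-2\lambda\le t\le3\lambda-7\delta.\tag{7}$$

*Step 4: two marked points.* Take $r=\lambda/2$.

For $\ell=t$, mark the point $(0,0)$, which is interior to $R$. The local upper bounds in properties 1 and 2 follow from (6) and from (5) with $s=L$. For property 3, integrate (4) over $|x|\le L$. Times outside $[-L,L]$ modulo $1$ contribute $O(\delta^\infty)$, so $\int_{[-L,L]^2}u\ge\delta^C$.

For $\ell=-x$, mark the point $(4\lambda,2\lambda)\notin R$. The local upper bounds, centred at this point, follow from (7) and from (5) with $s=L$. For the lower bound, fix $t$ with $|t-2\lambda|\le L$ and put

$$W(x)=\int_{-2\lambda}^t\mu u\,dt'.$$

Then $W\ge0$ and $W''\le u(\cdot,t)$. By (4) and (6), $W(x')\ge\delta^4/2$ at some $x'\in[-\lambda,\lambda]$. By (7), $W(x'')$ is negligible at some $x''\in[5\lambda,6\lambda]$. Comparing the mean slopes of $W$ on $[x',x'']$ and $[x'',7\lambda]$ gives

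$$\mathcal M([-\lambda,7\lambda],t)\ge c\delta^4 .$$

By (5) and (7), all but $O(\delta^\infty)$ of this mass lies in $|x-4\lambda|\le L$. Integration in $t$ gives property 3.

*Step 5: the set $Y$.* By (5) and (6), $u$ has negligible integral over

$$\big((-\lambda,\lambda)\cup(3\lambda,7\lambda)\big)\times(4\lambda,1-\lambda).$$

This open set contains the vertical circle through either marked point, except for an arc of length $5\lambda$ containing that point.

Translate $R_0$ so that the relevant marked point is $0$. For each other vertical circle that meets $Y$, add a translate of $R_0$ whose first marked point lies on that circle but not in $Y$. For small $\lambda$, the corresponding strips are disjoint and the corresponding open sets cover $Y$. ∎

## 5. Circuits

Let $\mathcal D$ be the set of probability measures $b$ on $\mathbb T$ with $b(\{|z|>\delta\})\le\delta^{10}$. It is convex and weak-$*$ compact.

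A *circuit* has an input $u_0=b\in\mathcal D$ and *nodes* $\nu=1,\dots,M$, given by

$$u_\nu=U[\mu_\nu],\qquad \mu_\nu=c_\nu\Big(1+\sum_{0\le\kappa<\nu}k_{\nu\kappa}*u_\kappa\Big).\tag{8}$$

The numbers $c_\nu>0$ and the kernels $0\le k_{\nu\kappa}\in C^\infty(\mathbb T)$ may depend continuously on $b$. For each $\nu$ and $b$, some $k_{\nu\kappa}$ is nonzero. By Lemma 1, each node is positive and depends continuously on $b$ in $C^\infty$. In particular, Lemma 1(d) can always be applied with one $\Lambda$ for all $b$.

For a nonnegative measure $h$, define the *sensitivities*

$$\sigma_0[h]=h,\qquad \sigma_\nu[h]=2u_\nu\sum_{\kappa<\nu}k_{\nu\kappa}*\sigma_\kappa[h].\tag{9}$$

The aim of this section is the following statement.

**Proposition 3.** For small $\delta$ there are a circuit and a number $\theta$ such that, for all $b\in\mathcal D$ and $h\ge0$,

$$\int_{|z|>\delta}u_M\le\tfrac12\delta^{10},\qquad \sigma_M[h]\le\theta\,h(\mathbb T)\,u_M,\qquad \theta\|u_M\|_2\le\tfrac12 .$$

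All circuits below are *admissible*, which means:

* they have at most $\delta^{-C}$ nodes, and their depth (the length of the longest chain of dependencies) is at most $C$;
* all kernels have moderate supremum;
* the kernels $k_{\nu\kappa}$ with $\kappa\ge1$ are negligible outside $B_{22L}$.

No bound on $c_\nu$ is required. All estimates are uniform in $b$, in probability measures $h$, and in the position parameter $\eta$ used below.

Since $\int u_\nu=1$, induction on the depth shows that $\int\sigma_\nu$ and $\sup(\sigma_\nu/u_\nu)$ are moderate.

Say that a node is *blocked* on a fixed open set $Z$ if $\int_K\sigma_\nu$ is negligible for each compact $K\subset Z$. A node blocked on two open sets is blocked on their union. Admissibility gives two rules.

**(R1)** If $\int_Zu_\nu$ is negligible, then $\nu$ is blocked on $Z$.

**(R2)** If all direct inputs of $\nu$ are nodes blocked on $Z$, then $\sigma_\nu/u_\nu$ is negligible, uniformly on compact subsets of $Z$. In particular, $\nu$ is blocked on $Z$.

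A *dot at $\eta$* is a node $d$ with $\int_{|z-\eta|>\delta}d\le\delta^{10}$.

**Lemma 4 (coefficients from dots).** Let $R$ be a translate of a set from Lemma 2. One can add at most two admissible nodes, the last of which has an $R$-coefficient, in either of two ways:

* using only dots at points of $R$;
* using only dots at points outside $R$.

*Proof.* Let $0\le\beta\le1$ be smooth, equal to $1$ on $B_{2\delta}$ and supported in $B_{3\delta}$. For compact $E$, take dots $d_\eta$ on a $\delta$-net in $E$ with at most $C\delta^{-2}$ points, and put $P_E=\sum_\eta\beta*d_\eta$. Then

$$P_E\le C\delta^{-2},\qquad P_E\ge\tfrac12\ \text{ on }E,\qquad P_E\le C\delta^8\ \text{ where }\operatorname{dist}(\cdot,E)\ge4\delta .$$

For the first construction, take $\mu=\delta^4+2\delta^{-1}P_R$.

For the second, let $E=\{\operatorname{dist}(\cdot,R)\ge5\delta\}$ and $m=1+\delta^{-6}P_E$. Add the node $U[\Lambda m]$ of Lemma 1(d). Its multiple $\widetilde m$ is at most $2$ everywhere, at least $\frac14$ within distance $\delta$ of $R$, and at most $4\delta^6$ on $E$. Take $\mu=\delta^4+4\delta^{-1}\beta_1*\widetilde m$, where $\beta_1$ is a standard mollifier supported in $B_\delta$. ∎

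A *kit* is a finite family of pairs $(R_j,O_j)$ from Lemma 2 such that:

* $R_1$ and $R_2$ correspond to $\ell=t$ and $\ell=-x$, with a common $r$;
* the sets $O_j$ cover $\{|y|\ge r/4\}$.

For each $z\ne0$ there is a kit with $z\in\bigcap_jO_j$. Indeed, take $Y=\{z\}$ for the first two members. Then use $Y=\{z,y\}$ for each $|y|\ge r/4$, and pass to a finite subcover.

**Lemma 5 (dots from coefficients).** Fix a kit. Let $g_j$ be nodes whose coefficients are $(\eta+R_j)$-coefficients. By adding two admissible layers built only from the $g_j$, one obtains a node $d$ with

$$d\le C\delta^{-4},\qquad\int_{|z-\eta|>\delta}d=O(\delta^\infty).$$

*Proof.* We may take $\eta=0$. Let $\rho$ be the $\Gamma$-periodization of $\exp(-\sqrt{1+\delta^{-4}|z|^2})$, normalized to have integral $1$. Then $|\nabla\log\rho|\le\delta^{-2}$ and $\rho\le C\delta^{-4}$, and $\rho$ is negligible outside $B_\delta$. Put

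$$D=\delta^{-1/3},\qquad v_j=e^{-D}+\rho*g_j .$$

Then $|\nabla\log v_j|\le\delta^{-2}$.

The first layer consists of the nodes $U[\Lambda v_j]$. By Lemma 1(d) they have moderate multiples $\widetilde v_j$ with $\frac12\le v_j\widetilde v_j\le2$.

Let $0\le\chi\le1$ be smooth, equal to $1$ on $B_{20L}$ and supported in $B_{21L}$. Define

$$m(y)=1+\sum_j\int\chi(\zeta)\Big(\frac{v_j(\zeta+y)}{v_j(\zeta)}+v_j(\zeta)\,\widetilde v_j(\zeta+y)\Big)d\zeta .$$

This function has the form of a coefficient in (8), with admissible kernels depending continuously on $b$. Let $d=U[\Lambda'm]$, with $\Lambda'$ as in Lemma 1(d).

We have $m\ge1$ everywhere and $m\le C$ on $B_{\delta^2}$. Hence $d\le C\delta^{-4}/m$. It remains to show that $1/m(y)=O(\delta^\infty)$ uniformly for $|y|\ge\delta$.

By the gradient bound, every $j$ and every $\zeta\in B_{19L}$ satisfy

$$m(y)\ge c\delta^4\exp\big|\log v_j(\zeta+y)-\log v_j(\zeta)\big|.\tag{10}$$

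By property 3 of Lemma 2, there are points $q_j\in B_{3L}$ with $v_j(q_j)\ge\delta^C$. We distinguish three cases.

*Case $|y|\ge r/4$.* Some $O_j$ contains a ball of fixed radius about $y$. Thus $v_j(q_j+y)\le2e^{-D}$. Apply (10) with $\zeta=q_j$.

In the other two cases, choose $j\in\{1,2\}$ whose coordinate satisfies $|\ell(y)|\ge|y|/\sqrt2$.

*Case $8L\le|y|<r/4$.* Here $|\ell(q_j+y)|\ge2L$, so $v_j(q_j+y)=O(\delta^\infty)$ by properties 1 and 2. Again apply (10) with $\zeta=q_j$.

*Case $\delta\le|y|<8L$.* Starting at $q_j$, take $\lceil8L/|y|\rceil\le9L/\delta$ steps by $y$ or by $-y$, whichever decreases $\ell$. All points visited lie in $B_{19L}$. The last has $\ell\le-2L$, so $v_j\le2e^{-D}$ there, by property 1. Thus $\log v_j$ falls by at least $D/2$ in total. In some step it changes by at least

$$\frac{D\delta}{18L}=\frac{\delta^{-1/12}}{18}.$$

Apply (10) to that step. ∎

*Proof of Proposition 3.* For an open set $Z$, let $\mathcal P(Z)$ be the following statement: for every $\eta\in\mathbb T$, some admissible circuit contains a dot at $\eta$ that is blocked on $Z$, with constants uniform in $\eta$.

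The statement $\mathcal P(\emptyset)$ holds. Indeed, translates of $b$ can replace the dots in Lemma 4, because the translation can be absorbed into the kernel. Lemma 5 then gives a dot at any $\eta$.

Fix one kit $\mathcal R$. Choose $r_1>0$ such that $B_{2r_1}$ meets none of its boundaries $\partial R_j$. By compactness, there are finitely many further kits and a number $r_2>0$ with this property: whenever $|z|\ge r_1$, one of these kits satisfies $B_{r_2}(z)\subset\bigcap_jO_j$.

We claim that, for every $z_0$, the statement $\mathcal P(Z)$ implies $\mathcal P(Z')$, where $Z'=Z\cup B_{r_2}(z_0)$. Circuits for different dots are placed side by side as needed.

*Suppose $|\eta-z_0|\ge r_1$.* Take the kit belonging to $z=z_0-\eta$. Apply Lemmas 4 and 5, starting from dots blocked on $Z$. The nodes $g_j$ are blocked on $Z$ by (R2), and on $B_{r_2}(z_0)$ by (R1). By (R2), the resulting dot at $\eta$ is blocked on $Z'$.

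*Suppose $|\eta-z_0|<r_1$.* Use the kit $\mathcal R$. Each set $\eta+R_j$ either contains $B_{r_1}(z_0)$ or is disjoint from it. So one of the two constructions in Lemma 4 uses only dots at points outside this ball. Such dots, blocked on $Z'$, were obtained in the first case. Lemma 5 and (R2) now give a dot at $\eta$ blocked on $Z'$.

This proves the claim. Each application adds a bounded depth and multiplies the number of nodes by at most $\delta^{-C}$. A number of applications independent of $\delta$ gives $\mathcal P(\mathbb T)$.

Apply Lemmas 4 and 5 once more, with $\eta=0$, starting from dots blocked on $\mathbb T$. Call the final node $u_M$. By (R2), $\sup(\sigma_M/u_M)$ is negligible. Together with the bounds of Lemma 5, this proves the proposition. ∎

## 6. Proof of Theorem C

Fix $\delta$ and the circuit of Proposition 3. We replace convolutions by finite sums and identify the output with the input. We need one more linear fact.

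**Lemma 6.** Let $v^m\rightharpoonup0$ in $L^2(\mathbb T)$. Let $w^m$ be bounded in $L^2(\mathbb T)$, with $\partial_tv^m=\partial_x^2w^m$. Then $\int\chi^2v^mw^m\to0$ for every smooth $\chi$.

*Proof.* Put $v=\chi v^m$ and $w=\chi w^m$. Then $\partial_tv-\partial_x^2w=\alpha+\partial_x\beta$, with $\alpha,\beta$ bounded in $L^2$. Multiply the Fourier transform of this equation by $\overline{\hat v}$ and take real parts. Then multiply it by $\overline{\hat w}$ and take imaginary parts. Together these give

$$|\operatorname{Re}(\hat v\,\overline{\hat w})|\le\frac{1+|\xi|}{\xi^2+|\tau|}\,(|\hat\alpha|+|\hat\beta|)(|\hat v|+|\hat w|).$$

The fraction tends to zero at infinity, so high frequencies contribute uniformly little. At each fixed frequency, $\hat v\to0$. ∎

**Step 1: the map.** Let $\Gamma_N=(N^{-1}\Gamma)/\Gamma$ and

$$k*_Nu=N^{-2}\sum_{\zeta\in\Gamma_N}k(\zeta)\,u(\cdot-\zeta).$$

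Use the norm $\|u\|_{H^4}=\|\mathcal Lu\|_2$, where $\mathcal L=(1-\partial_x^2-\partial_t^2)^2$. For large $S$, the set

$$\mathcal K_S=\{(b,e):\ b\in\mathcal D,\ \|b\|_{H^4}\le S,\ e\ge0,\ \|e\|_{H^4}\le1\}$$

is nonempty, convex and compact in $H^3\times H^3$. The function $e$ serves only to make every coefficient $a_{ij}$ positive.

For $(b,e)\in\mathcal K_S$, use the constants and kernels belonging to $b$ to define $u_0^N=b$ and

$$\mu_\nu^N=c_\nu\Big(1+\frac eN+\sum_{\kappa<\nu}k_{\nu\kappa}*_Nu_\kappa^N\Big),\qquad u_\nu^N=U[\mu_\nu^N].$$

Put

$$\mathcal F_N(b,e)=\Big(u_M^N,\ \frac1N\sum_{\nu=1}^M1*_Nu_\nu^N\Big).$$

Fix $S$. By Lemma 1 and induction on $\nu$, the $u_\nu^N$ are bounded in $H^4$ independently of $N$, and $\mathcal F_N$ is continuous in $H^3\times H^3$.

The map $\zeta\mapsto u(\cdot-\zeta)\in H^3$ is Lipschitz with constant $C\|u\|_{H^4}$, so the Riemann sums converge in $H^3$. A second induction therefore gives

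$$\sup_{\mathcal K_S}\big(\|\mu^N_\nu-\mu_\nu\|_{H^3}+\|u^N_\nu-u_\nu\|_{H^3}\big)\to0\qquad(N\to\infty).\tag{11}$$

Thus, for large $N$, all nodes $u^N_\nu$ are positive, $u_M^N\in\mathcal D$, and the second component of $\mathcal F_N$ has $H^4$ norm at most $1$.

**Step 2: the $H^4$ bound.** We claim that for some large $S$ and all large $N$, we have $\|u_M^N\|_{H^4}\le S$ on $\mathcal K_S$.

Suppose not. Then there is a sequence, whose index we suppress, with $S\to\infty$, $N\to\infty$, $(b,e)\in\mathcal K_S$ and $\|u_M^N\|_{H^4}>S$. We may choose $N$ so large that the errors in (11) tend to zero. We may also assume that $b$ converges in $\mathcal D$. In this step, $u_\nu$ and $\sigma_\nu$ refer to the circuit with the limiting input. Then $u_\nu^N\to u_\nu$ and $\mu_\nu^N\to\mu_\nu$ in $H^3$ for $\nu\ge1$.

Put $v_\nu=S^{-1}\mathcal Lu^N_\nu$. We have

$$\|\mathcal L(\mu u)-\mu\mathcal Lu-u\mathcal L\mu\|_2\le C\|\mu\|_{H^3}\|u\|_{H^3}.$$

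Hence, for $\nu\ge1$,

$$\partial_tv_\nu=\partial_x^2\big(\mu_\nu^Nv_\nu+c_\nu g_\nu+o_{L^2}(1)\big),\qquad g_\nu=u_\nu^N\sum_{\kappa<\nu}k_{\nu\kappa}*_Nv_\kappa .$$

Since $\|v_0\|_2\le1$, Lemma 1(a) shows that all $v_\nu$ are bounded in $L^2$. For $\nu\ge1$ they tend weakly to zero, because $u_\nu^N$ is bounded in $H^3$. Along a subsequence, $v_\nu^2$ converges to a measure $\omega_\nu$, and

$$\omega_0(\mathbb T)\le1\le\omega_M(\mathbb T).$$

Lemma 6, the bound $\mu^N_\nu\ge c_\nu$ and Young's inequality give

$$\int\chi^2v_\nu^2\le\int\chi^2g_\nu^2+o(1)\quad\text{for all smooth }\chi .$$

Let $s_\nu=\sigma_\nu[1]>0$. By the Cauchy–Schwarz inequality,

$$g_\nu^2\le(u_\nu^N)^2\Big(\sum_\kappa k_{\nu\kappa}*_Ns_\kappa\Big)\Big(\sum_\kappa k_{\nu\kappa}*_N\frac{v_\kappa^2}{s_\kappa}\Big).$$

Passing to the limit and using (9), we find

$$\frac{\omega_\nu}{s_\nu}\le\frac12u_\nu\sum_\kappa k_{\nu\kappa}*\frac{\omega_\kappa}{s_\kappa}.$$

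By induction, $\omega_\nu\le s_\nu\,\sigma_\nu[\omega_0]$. Proposition 3 now gives $\omega_M(\mathbb T)\le\theta^2\|u_M\|_2^2\le\frac14$, a contradiction.

**Step 3: the solution.** For this $S$ and all large $N$, Schauder's theorem gives a fixed point $(b,e)$ of $\mathcal F_N$.

Since $u_0^N=u_M^N$, identify the index $0$ with $M$. That is, put $k_{\nu M}=k_{\nu0}$, and set all undefined kernels to zero. The species are the pairs $i=(\nu,\zeta)\in\{1,\dots,M\}\times\Gamma_N$. For $j=(\kappa,\zeta')$, define

$$V_i=u_\nu^N(\cdot-\zeta),\qquad a_{i0}=c_\nu,\qquad a_{ij}=c_\nu N^{-2}\big(k_{\nu\kappa}(\zeta'-\zeta)+N^{-2}\big)>0 .$$

The fixed-point equations give $p_i(V)=\mu_\nu^N(\cdot-\zeta)$. Thus $V\in H^4\subset C^2$ is a positive solution of $\partial_tV=\partial_x^2\Phi(V)$. It is nonconstant because $V_{(M,0)}=b\in\mathcal D$.

**Step 4: the spectral radius.** In the circuit (8) with input $b$, put $\varsigma_M=u_M$ and $\varsigma_\nu=\sigma_\nu[u_M]$ for $1\le\nu<M$. We have $\theta\le\frac12$, because $\|u_M\|_2\ge1$. So (9) and Proposition 3 give

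$$u_\nu\sum_{\kappa=1}^Mk_{\nu\kappa}*\varsigma_\kappa\le\tfrac12\varsigma_\nu\qquad(1\le\nu\le M).$$

As $b$ ranges over $\mathcal D$, the $\varsigma_\nu$ range over compact sets of positive continuous functions. By (11), for large $N$,

$$u^N_\nu\sum_{\kappa=1}^M(k_{\nu\kappa}+N^{-2})*_N\varsigma_\kappa\le\tfrac34\varsigma_\nu .$$

Thus the positive vector $y_{(\nu,\zeta)}=\varsigma_\nu(z-\zeta)$ satisfies $G(z)y\le\frac34y$. The spectral radius of $G(z)$ is therefore at most $\frac34$. ∎

## 7. Proof of Theorem B

Take the coefficients and the solution $V$ of Theorem C. Constants may now depend on them.

**Step 1: a monotonicity inequality.** Let $l(z)$ and $r(z)$ be normalized left and right Perron vectors of the positive matrix $G(z)$. They are positive and $C^1$ in $z$. For $d\in\mathbb R^n$,

$$\sum_{i,j}\frac{l_i}{r_i}G_{ij}|d_id_j|\le\frac12\sum_{i,j}l_iG_{ij}r_j\Big(\frac{d_i^2}{r_i^2}+\frac{d_j^2}{r_j^2}\Big)\le\frac34\sum_i\frac{l_i}{r_i}d_i^2 .$$

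For $u\in[0,\infty)^n$ and $d=u-V(z)$, we have

$$\Phi_i(u)-\Phi_i(V)=p_i(u)d_i+V_i\sum_ja_{ij}d_j .$$

Moreover, $p_i(u)\ge a_{i0}+a_{ii}u_i$ and $u_i\ge|d_i|-C$. With $\pi_i(z)=l_i/(r_ia_{i0})$, it follows that

$$\sum_i\pi_id_i\big(\Phi_i(u)-\Phi_i(V)\big)\ge c\,(|d|^2+|d|^3).\tag{12}$$

We also have $|\Phi(u)-\Phi(V)|\le C(|d|+|d|^2)$.

**Step 2: the datum.** For $k\ge1$, let $x_k$ be the midpoint of $(2^{-k},2^{1-k})$ and let $\varepsilon_k=2^{-8k}$. On that interval, put

$$u^0(x)=V\big((x-x_k)/\varepsilon_k,\,0\big).$$

Suppose $u$ is a very weak solution with $\sqrt{1+u_i}\in L^2(0,T;H^1)$ for all $i$. Mass is conserved, so the Gagliardo–Nirenberg inequality gives $u\in L^3(Q_T)$.

Put $F_i(x,t)=\int_0^x(u_i(\cdot,t)-u_i^0)$. The weak formulation gives

$$F_i\in L^3(0,T;W_0^{1,3}),\qquad \partial_tF_i=\partial_x\Phi_i(u)\in L^{3/2}(0,T;W^{-1,3/2}),\qquad F_i(\cdot,0)=0 .$$

These spaces are in duality, which justifies the energy identities below. First,

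$$\frac12\frac d{dt}\|F_i\|_2^2=-\int(u_i-u_i^0)u_ip_i(u)\le\frac14\int(u_i^0)^2p_i(u)\le C .$$

Since $\partial_xF_i\ge-C$ and $F_i$ vanishes at both endpoints, $\|F_i\|_\infty^3\le C\|F_i\|_2^2$. Hence

$$|F_i(x,t)|\le Ct^{1/3}.\tag{13}$$

**Step 3: the solution follows $V$ for many periods.** Fix a large $k$ and put

$$\varepsilon=\varepsilon_k,\qquad X=2^{7k-1}=\tfrac12\varepsilon^{-7/8},\qquad\tau_*=2^{2k}=\varepsilon^{-1/4}.$$

Use the variables $x=x_k+\varepsilon y$ and $t=\varepsilon^2\tau$, on $|y|\le X$, $0\le\tau\le\tau_*$. Evaluate $V$ and $\pi_i$ at $(y,\tau)$. Set

$$d=u-V,\qquad E=\varepsilon^{-1}F-\int_0^\tau\partial_y\Phi(V)\,d\tau' .$$

Then $\partial_yE=d$ and $\partial_\tau E=\partial_y(\Phi(u)-\Phi(V))$, and $E=0$ at $\tau=0$. By (13), $|E|\le C\varepsilon^{-5/12}$.

Let $\psi=e^{-|y|}-e^{-X}$, so that $|\psi'|=\psi+e^{-X}$. Put

$$\mathcal E(\tau)=\sum_i\int_{-X}^X\pi_i\psi^3E_i^2\,dy .$$

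Integration by parts and (12) give

$$\mathcal E'+2c\int\psi^3(|d|^2+|d|^3)\le C\mathcal E+C\int\psi^2(\psi+e^{-X})\,|E|\,(|d|+|d|^2).$$

By Young's inequality, the last term is at most

$$c\int\psi^3(|d|^2+|d|^3)+C\int(\psi^3+e^{-3X})(|E|^2+|E|^3).$$

Therefore

$$\mathcal E'+c\int\psi^3|d|^2\le C\varepsilon^{-5/12}\mathcal E+CX\varepsilon^{-5/4}e^{-3X}.$$

Gronwall's inequality gives, for large $k$,

$$\int_0^{\tau_*}\!\!\int\psi^3|d|^2\le C\varepsilon^{-3}\exp\big(C\varepsilon^{-2/3}-3X\big)\le e^{-2X}.$$

Since $\psi\ge\frac12e^{-X/2}$ on $|y|\le X/2$, we conclude that

$$\int_0^{\tau_*}\!\!\int_{|y|\le X/2}|u-V|^2\le8e^{-X/2}.\tag{14}$$

**Step 4: the gradient is not square integrable.** Choose $i$ such that $V_i$ is nonconstant, and put $g(s)=\sqrt{1+s}$. Horizontal lines are dense in $\mathbb T$, so $\partial_yV_i\not\equiv0$. Hence

$$\gamma=\int_0^1\min_{a\in\mathbb R}\int_j^{j+1}|g(V_i)-a|^2\,dy\,d\tau>0 .$$

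By $\Gamma$-periodicity, $\gamma$ does not depend on $j\in\mathbb Z$.

Apply Poincaré's inequality to $g(u_i)$ on each of the $X$ unit intervals in $[-X/2,X/2]$, and integrate over the $\tau_*$ time periods. Since $g$ is $1$-Lipschitz, (14) gives

$$\gamma X\tau_*\le2\int_0^{\tau_*}\!\!\int_{|y|\le X/2}|\partial_yg(u_i)|^2+16e^{-X/2}.$$

In the original variables, this yields

$$\iint_{Q_T}\big|\partial_x\sqrt{1+u_i}\big|^2\,dx\,dt\ \ge\ \frac\gamma4\,\varepsilon X\tau_*=\gamma\,2^{k-3}$$

for all large $k$. Letting $k\to\infty$ contradicts $\sqrt{1+u_i}\in L^2(0,T;H^1)$. ∎
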